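# Rationalization by majoritarian ballots: the complexity of a smallest electorate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Any choice satisfying Chernoff's axiom can be explained by a majority of ballots, and the least number of ballots measures its complexity. We determine how well this number can be computed from the selections on all menus of $n$ items. If one endorsement suffices, it is computable in polynomial time. For every positive rational share, the problem is NP-complete. Our main result identifies the best exponent of approximation. When $k$ ballots suffice, a justification with $O(nk^2)$ ballots can be found in polynomial time, and no exponent below $2$ is attainable unless NP has quasi-polynomial algorithms. The same conclusion holds for minimizing depth-two majority circuits from complete truth tables. Under the same assumption, neither the number of distinct ballots nor the number of monomials of a polynomial threshold function can be approximated within any polynomial of the optimum.

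## 1 Introduction

A multi-self model that accommodates many behaviors is informative mainly through the number of selves it needs. For this reason Kalai, Rubinstein, and Spiegler (2002) count rationales, and Ambrus and Rozen (2015) count selves. Such an index is useful only if an observer can compute it, at least roughly.

We study this issue in the model of Alcantud, Cantone, Giarlotta, and Watson (2022). Each voter maximizes a binary relation, and an item is selected when the share of voters endorsing it exceeds $s$. Extending a result of Aizerman and Aleskerov (1995), they show that every share $s\in[0,1)$ explains exactly the behaviors satisfying Chernoff's Axiom $\alpha$. Shares can therefore be distinguished only by features of the justification, such as its size. The least sizes for $s=0$ and $s=1/2$ are called the *liberal* and the *democratic* numbers.

**Example 1** *(A default option; Alcantud et al., 2022).* There are a default and five other items. The latter are always selected, whereas the default is dropped when at least three of them are available. A liberal justification needs ten voters, one for each maximal menu in which the default survives. A democratic one can be built from five, each of whom prefers just one item to the default.

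The liberal voters of Example 1 can be read off the data. Democratic voters are observed only through a tally. Alcantud et al. leave open whether the two numbers are NP-hard to compute, and how to find the share giving the smallest electorate. Our answers have three parts.

1. The liberal number is easy to compute. The problem is NP-complete for every positive rational share (*Proposition 1* and *Theorem 1*).
2. The size of a smallest electorate can be approximated up to its square, and the exponent $2$ is optimal (*Theorem 2*). This remains true if the share may be chosen freely (*Corollary 1*).
3. The obstruction persists when ballots are replaced by arbitrary symmetric gates (*Theorem 3*). This determines the approximation exponent of the minimum circuit size problem for depth-two majority circuits (*Corollary 2*).

The lower bounds in (2) and (3) assume that NP has no quasi-polynomial algorithms. All results concern *complete* data, so the difficulty is not caused by unobserved menus.

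Section 2 translates ballots into Boolean functions. Section 3 deals with exact computation. Section 4 presents the main results and relates them to the literature. Section 5 lists some open questions. The longer proofs are collected in the Appendix.

## 2 Ballots, voters, and thresholds

Let $X$ be a set of $n$ items. A *quasi-choice* is a map $c\colon 2^X\to2^X$ with $c(A)\subseteq A$ for every menu $A$. It is a *choice* if nonempty menus have nonempty images. It satisfies *Axiom $\alpha$* if $c(B)\cap A\subseteq c(A)$ whenever $A\subseteq B$. We assume this axiom throughout.

A *voter* is an arbitrary binary relation $\to$ on $X$. Her *ballot* selects from $A$ the items $p$ such that $q\to p$ for no $q\in A$.

**Definition 1.** Ballots $v_1,\dots,v_k$, with $k\ge1$ and repetitions allowed, form an *$s$-majoritarian representation* of $c$ if
$$p\in c(A)\iff |\{i:p\in v_i(A)\}|>sk$$
for all $A$ and $p$. The least such $k$ is $\mathsf{vot}_s(c)$. We put $\mathsf{lib}=\mathsf{vot}_0$, $\mathsf{dem}=\mathsf{vot}_{1/2}$, and $\mathsf{vot}=\min_s\mathsf{vot}_s$. Finally, $\mathsf{typ}(c)$ is the least number of *distinct* ballots in a representation of $c$, of any size and share.

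Algorithms receive the whole table of $c$, so polynomial time means time $2^{O(n)}$. *Quasi-polynomial* time on inputs of length $N$ is $2^{(\log N)^{O(1)}}$, and $\mathbf{QP}$ is the corresponding deterministic class. Logarithms are binary.

We identify an input of a Boolean function with the set of its true variables. This set is *true* or *false* according to the value of the function.

**Definition 2.** A *term* is a conjunction of unnegated variables, identified with the set of these variables. A *symmetric gate* is any Boolean function of the number of true literals in a given set of literals. Examples are conjunctions, parities, and *majority gates*, which compare this number with a quota.

A function $f$ is a *threshold* of a list of gates, with *quota* $t$, if $f=1$ exactly when at least $t$ gates in the list are true. Repetitions are counted. It is a *weighted threshold* of the gates if $f=1$ exactly when some fixed real linear combination of them exceeds a fixed constant.

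For $p\in X$ and $Z\subseteq X\setminus\{p\}$, let $f_p(Z)=1$ if and only if $p\in c(X\setminus Z)$. Axiom $\alpha$ says that each $f_p$ is monotone.

**Lemma 1.** *For $k\ge1$, we have $\mathsf{vot}_s(c)\le k$ if and only if each $f_p$ is a threshold of $m\ge0$ nonempty terms with an integer quota $t$, where $m$ and $t$ may depend on $p$ and satisfy*
$$t\le\lfloor sk\rfloor+1,\qquad m-t+1\le k-\lfloor sk\rfloor. \tag{1}$$

*Proof.* A voter with a loop at $p$ never endorses $p$. Any other voter endorses $p$ exactly when all its dominators are absent, and this condition is a possibly empty term. The dominators of different items can be prescribed independently.

Given $k$ ballots, discard those that are constant at $p$ and adjust the quota. This gives (1). Conversely, given (1), add $\lfloor sk\rfloor+1-t$ voters who always endorse $p$, and complete to $k$ with voters who never do. Finally, both bounds in (1) are nondecreasing in $k$. ∎

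In particular, for fixed $s\in(0,1)$, thresholds of at most $m$ terms yield a representation by $O(m+1)$ ballots.

Every nonconstant monotone function $f$ on a set $V$ of variables defines a choice $c_f$ on $V\cup\{0\}$. Put $c_f(A)=A\setminus\{0\}$ if $f(V\setminus A)=0$, and $c_f(A)=A$ otherwise. The function of item $0$ is $f$, and all other items are always selected. All our hard instances have this form.

## 3 The exact size of an electorate

The following formula is implicit in the proof of the bound on the liberal number in Alcantud et al. (2022).

**Proposition 1.** *The number $\mathsf{lib}(c)$ is the maximum of $1$ and of the numbers of minimal true sets of the functions $f_p$. Hence it is computable in polynomial time.*

*Proof.* For $s=0$, each $f_p$ must be a disjunction of terms. Every minimal true set must occur among these terms, and the minimal true sets suffice. ∎

Any positive share changes the answer.

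**Theorem 1.** *For every rational $s\in(0,1)$, deciding whether $\mathsf{vot}_s(c)\le k$, given $c$ and $k$, is NP-complete. In particular, this holds for the democratic number.*

## 4 Approximating the size of an electorate

### 4.1 The optimal exponent

**Theorem 2.** *Fix a rational $s\in(0,1)$.*

(i) *An $s$-majoritarian representation of $c$ with $O(n\,\mathsf{vot}_s(c)^2)$ ballots can be found in deterministic polynomial time.*

(ii) *Let $C,\varepsilon>0$. Unless $\mathbf{NP}\subseteq\mathbf{QP}$, no quasi-polynomial algorithm always returns a number between $\mathsf{vot}_s(c)$ and $n^C\,\mathsf{vot}_s(c)^{2-\varepsilon}$.*

Part (i) is the classical sampling argument (Bruck and Smolensky, 1992; Goldmann, Håstad, and Razborov, 1992; Freund, 1995). Part (ii) rests on the following gap theorem, which is the core of the paper.

**Theorem 3.** *For every $\varepsilon\in(0,1)$ there is a deterministic quasi-polynomial algorithm that maps a 3-CNF formula $\Phi$ to an integer $k\ge|\Phi|$ and to the truth table of a nonconstant monotone function $f$ of $(\log k)^{O(1)}$ variables, with the following properties.*

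(a) *If $\Phi$ is satisfiable, then $f$ is a threshold of at most $k^{1+\varepsilon}$ terms. At most $k^{\varepsilon}$ of them are distinct, and each has at most $\varepsilon\log k$ variables.*

(b) *If $\Phi$ is unsatisfiable, then $f$ is not a threshold of at most $k^{2-\varepsilon}$ symmetric gates. Nor is it a weighted threshold of at most $k^{2-\varepsilon}$ conjunctions, or of at most $k^{2-\varepsilon}$ parities.*

*Proof of Theorem 2.* (i) Consider a nonconstant $f_p$. By linear programming, find a distribution on terms and constants, and a number $\tau$, that maximize $\gamma$ subject to the following conditions: a random gate accepts each true set with probability at least $\tau+\gamma$, and each false set with probability at most $\tau-\gamma$. A smallest electorate shows that $\gamma\ge1/(2\,\mathsf{vot}_s(c))$.

Draw $M=\lceil n/\gamma^2\rceil$ gates and use the quota $\lceil\tau M\rceil$. By Hoeffding's inequality, the expected number of misclassified sets is at most $2^ne^{-2n}<1$. The conditional expectations are sums of binomial tails, so the gates can be chosen deterministically, one at a time. This takes polynomial time, because $\mathsf{vot}_s(c)=O(2^n)$ by Proposition 1 and Lemma 1. Now apply Lemma 1.

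(ii) We may assume $\varepsilon<1$. Apply Theorem 3 with $\varepsilon/4$, and run the supposed algorithm on $c_f$. By Lemma 1, its output is at most $k^{2-\varepsilon/2+o(1)}$ if $\Phi$ is satisfiable, and exceeds $k^{2-\varepsilon/4}$ otherwise. ∎

An observer might prefer to optimize the share, or to count only the different opinions in the electorate. Neither makes the task easier.

**Corollary 1.** *Both parts of Theorem 2 hold for $\mathsf{vot}$, with the share left free. Moreover, unless $\mathbf{NP}\subseteq\mathbf{QP}$, there is no $C$ for which a quasi-polynomial algorithm always returns a number between $\mathsf{typ}(c)$ and $(n\,\mathsf{typ}(c))^C$.*

*Proof.* Lemma 1 gives $\mathsf{vot}\le\mathsf{dem}\le2\,\mathsf{vot}$, which proves the first claim. In Theorem 3, we have $\mathsf{typ}(c_f)\le k^\varepsilon+2$ in case (a), and $\mathsf{typ}(c_f)>k$ in case (b). Take $\varepsilon<1/C$. ∎

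### 4.2 Interpretation and relation with literature

A threshold of gates is a depth-two majority circuit, whose *size* is the length of the list. The least number of parities of which $f$ is a weighted threshold is, up to the constant monomial, the *density* of $f$ as a polynomial threshold function.

**Corollary 2.** *Let the input be the complete truth table of a Boolean function of $n$ variables, and let the gates be conjunctions, parities, majority gates, or all symmetric gates. In each case, both parts of Theorem 2 hold for the minimum size of a depth-two majority circuit. The second claim of Corollary 1 holds for density.*

*Proof.* The proof of Theorem 2(i) only needs the number of available gates and the optimum to be $2^{O(n)}$. For hardness, a term is both a conjunction and a majority gate. Also, for $r=\lfloor\varepsilon\log k\rfloor$, a term with at most $r$ variables is an average of $2^r$ signed $\pm1$-valued parities. So passing to parities costs at most a factor $k^\varepsilon$ in Theorem 3(a). Theorem 3(b) covers all the cases. ∎

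In choice theory, Apesteguia and Ballester (2010) and Demuynck (2011) prove NP-completeness results for rationalization by multiple rationales. These concern exact optimization, with choices observed on a given collection of menus.

For complete truth tables, minimization is NP-hard for disjunctive normal forms (Masek, 1979) and for OR-AND-MOD circuits (Hirahara, Oliveira, and Santhanam, 2018). Ilango (2020) treats constant-depth formulas, under randomized quasi-polynomial reductions. Strong inapproximability is known when the data are only a list of labeled examples (Amaldi and Kann, 1998; Cavalar, de Rezende, Gray, and Santhanam, 2026). We know of no earlier reduction from an NP-hard problem to the minimization of depth-two majority circuits from complete truth tables.

Our reduction combines several known tools. Signed tables as relaxed assignments are standard in the hardness of lattice and coding problems (Dinur, Kindler, Raz, and Safra, 2003; see arXiv:2612.12869 for recent polynomial gaps). We compress tables with the expanders of Guruswami, Umans, and Vadhan (2009), used as in sparse recovery (Berinde et al., 2008). Selectors that turn size into degree go back to Krause and Pudlák (1997). Symmetrization is due to Minsky and Papert (1969), and moment matching for halfspaces appears in Sherstov (2013).

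Three steps are specific to the present argument. The first is a recursive system of linear equations that certifies sparse sketches. The second extends its soundness from sparse to low-rank solutions, and produces the exponent $2$. The third encodes the system in a total Boolean function with an arbitrarily small loss in the exponent. The PCP theorem is not used.

## 5 Final remarks

All shares explain the same behaviors, but the resulting indices of rationality differ computationally. The liberal number can be read off the data. The democratic number can be efficiently estimated only up to a square, and the number of distinct opinions not even up to a polynomial.

Two limitations should be noted. First, Theorem 3 uses a quasi-polynomial reduction, and we do not know whether Theorem 2(ii) follows from $\mathbf P\ne\mathbf{NP}$ alone. Second, our lower bound does not cover bottom gates that are halfspaces with exponentially large weights. It would also be useful to find behavioral axioms under which the democratic number becomes tractable.

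## Appendix: Main Proofs

Notation is local to each of the two proofs.

### Proof of Theorem 1

Membership in NP follows from $\mathsf{vot}_s(c)=O(2^n)$. For hardness, we reduce from Vertex Cover. Let a simple graph have $\nu$ vertices and edges in total, with $\nu$ large. By taking disjoint copies, we may assume that its cover number is either at most $\tau$ or at least $\tau+\sqrt\nu$, where $\tau$ does not exceed the number of vertices. Orient the edges, and let $\gamma\le\nu$ be $\tau$ plus the number of edges.

**Points and lines.** Greedily name the vertices and edges by binary words of a common length $O(\log\nu)$, at pairwise distance at least $\log(4\nu)$. A *point* is any triple of words of that length. The *lines* are $(*,u,u)$ for each vertex $u$, and $(e,*,u)$ and $(e,v,*)$ for each edge $e=(u,v)$. There are at most $2\nu$ lines.

Distinct lines meet only in the *marked* points $(e,u,u)$, $(e,v,u)$, and $(e,v,v)$. Covering the marked points by lines is Vertex Cover for the graph with every edge subdivided twice. Its optimum is therefore at most $\gamma$ or at least $\gamma+\sqrt\nu$. By inspection, marked points that vary in only one coordinate lie on a common line.

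**The function.** Give each bit of a point two variables, one for each of its values. Points and lines thus become terms. A point on no line is *blank*. The marked and blank points are the *columns*, and $r$ is their number. Lengthening the words by a constant if necessary, we have $r\ge7$.

Choose the least $\rho$ with $H=2^{\rho-1}\ge10(r+\nu)$. Add three *blocks* of $2\rho$ variables, each encoding $\rho$-bit words in the same way. The $H$ even words of a block are its *rows*. Add also variables $x_1,x_2,y$. The *conflicts* are the following $j=O(\log\nu)$ terms:

- $\{y,z\}$, where $z$ is $x_1$, $x_2$, or a variable of block 3;
- $\{y,z,z'\}$, where $z,z'$ are the two variables of one bit of a point.

Let $f$ be the threshold, with quota 2, of the following list:

- twice each, the conflicts and the rows of blocks 1 and 2;
- once each, the rows of block 3, the terms $\{x_1\}$ and $\{x_2\}$, and the columns;
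- once each, the terms $\{y\}\cup C$ with $C$ marked.

There are $O(\log\nu)$ variables, so $c_f$ is computable in polynomial time. Put $m_0=5H+r+\gamma+2j+2\le 5.2H$, and choose $k$ with $k-\lfloor sk\rfloor=m_0-1$.

**A small cover gives a small electorate.** Replace the last group of terms by the terms $\{y\}\cup\ell$, where $\ell$ runs over a cover by at most $\gamma$ lines. This can only affect inputs that contain $y$ and no conflict. Apart from blocks 1 and 2, such an input is a partial description of a point. In either list, this description satisfies two terms exactly when it is a marked point. So $f$ is unchanged, and Lemma 1 gives $\mathsf{vot}_s(c_f)\le k$.

**A small electorate gives a small cover.** By Lemma 1, suppose that $f$ is a threshold of $m$ nonempty terms with quota $t$, where $m-t\le m_0-2$. Let $g(Z)$ count the listed terms contained in $Z$. Fix a block and a set $Z$ disjoint from it. Terms that do not specify a whole word of the block cancel in the following sum, so
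$$\sum_{w\text{ even}}g(Z\cup w)-\sum_{w\text{ odd}}g(Z\cup w)\le\#\{\text{listed terms }R\cup Z':R\text{ a row},\ Z'\subseteq Z\}.\tag{2}$$

*Step 1: $t=2$.* Let $a_1,a_2$ be the maxima of $g$ on the odd words of blocks 1 and 2. Let $a_3$ be its maximum on the false sets that avoid these blocks. The union of three maximizers is false, so $a_1+a_2+a_3\le t-1$.

If $a_3=0$, each of the $Hr$ minimal true sets formed by a row of block 3 and a column is listed at least $t$ times. This exceeds the budget. Hence $a_3\ge1$ and $t\ge2$.

By (2) with $Z=\varnothing$, blocks 1 and 2 contain at least $(2t-a_1-a_2)H\ge(t+2)H$ listed terms. By (2) for block 3 and $Z=\{x_i\}$, at least $H$ listed terms have the form $R$ or $R\cup\{x_i\}$. So $m\ge(t+3)H$, which forces $t=2$ and $m\le m_0$.

*Step 2: almost all columns are listed.* At most $1.2H$ listed terms are not contained in block 1 or block 2. The two counts for $x_1$ and $x_2$ therefore show that more than $H/2$ listed terms are rows of block 3. These rows are distinct, since a row alone is false. Hence they have no common variable.

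Let $R$ be such a row and $C$ a column. The minimal true set $R\cup C$ contains a second listed term $T$. Since $R\cup T$ is true, we have $C\subseteq T\subseteq R\cup C$. If the same $T$ serves all $R$, then $T=C$. Thus every column accounts for one listed term, and for two if it is not itself listed.

Let $b$ be the number of unlisted columns, and $m_y$ the number of listed terms containing $y$. Then $m\ge5H+r+b+m_y$, so
$$b+m_y\le\gamma+2j+2<\gamma+\sqrt\nu.$$

*Step 3: the cover.* For a marked point $C$, the set $C$ is false and $\{y\}\cup C$ is true. So some listed term is $\{y\}\cup D$ with $D\subseteq C$. It describes a subcube of points containing $C$.

Suppose that the marked points of this subcube vary in two coordinates. Then the subcube contains a $4\nu\times4\nu$ grid. Each line meets the grid in at most $4\nu$ points, so the grid has at least $8\nu^2>b$ blank points. One of these, $C'$, is listed. The false set $\{y\}\cup C'$ then contains two listed terms, a contradiction.

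Hence the marked points of each such subcube lie on a line. So $m_y<\gamma+\sqrt\nu$ lines cover all marked points. ∎

### Proof of Theorem 3

Let $m$ be a power of two that bounds the length of $\Phi$ and is sufficiently large in terms of $\varepsilon$. We regard $\Phi$ as a formula in $m$ variables. Put
$$\kappa=(\log m)^4,\qquad k=2^\kappa,\qquad\Delta=m^4,\qquad Y=\mathbb F_2^{20\kappa},\qquad\Omega=[\Delta]\times Y.$$
Unmarked norms are $\ell_1$ norms, or the operator norms they induce.

Steps 1–3 encode $\Phi$ as a linear system. Step 4 defines $f$, Step 5 proves (a), and Steps 6–8 prove (b).

#### Step 1: sketches

We use Theorem 3.3 of Guruswami, Umans, and Vadhan (2009). Let $E$ be an irreducible polynomial of degree $m$ over $\mathbb F_\Delta$, and let $h,r$ be positive integers. Join each polynomial $x$ of degree less than $m$ to the $\Delta$ vertices
$$\big(i,\ x(i),\ (x^{h}\bmod E)(i),\ \dots,\ (x^{h^{r-1}}\bmod E)(i)\big),\qquad i\in\mathbb F_\Delta.$$
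The theorem states that every set $A$ of at most $h^r$ polynomials has at least $(\Delta-(m-1)(h-1)r)|A|$ neighbors.

Take $h=m$ and $r=5(\log m)^3$, and restrict to polynomials with binary coefficients. The polynomial $E$ can be found in deterministic polynomial time (Shoup, 1990). Since $h$ is a power of two, we obtain $\mathbb F_2$-linear maps $h_i\colon\mathbb F_2^m\to Y$, for $i\in[\Delta]$. The sets $\Gamma(x)=\{(i,h_i(x)):i\in[\Delta]\}\subseteq\Omega$ satisfy
$$|\Gamma(A)|\ge\tfrac78\Delta|A|\qquad\text{whenever }|A|\le k^5.\tag{3}$$
We also apply $h_i$ to $Y^2$, embedded in $\mathbb F_2^m$. The *sketch* $S$ is the real linear map that sends the unit mass at $x$ to the indicator of $\Gamma(x)$. Its norm is $\Delta$.

**Lemma 2.** *Let $A\subseteq\mathbb F_2^m$ with $|A|\le k^5$.*

(i) *The restriction of $S$ to $\mathbb R^A$ has a linear left inverse $T_A\colon\mathbb R^\Omega\to\mathbb R^A$ of norm at most $4/(3\Delta)$. In particular, $\|S\mu\|\ge\frac34\Delta\|\mu\|$ for $\mu\in\mathbb R^A$.*

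(ii) *If $\Omega_0\subseteq\Omega$ and $|\Omega_0|\le\Delta k^2$, there is $A'\subseteq A$ with $|A'|\le8k^2$ such that $\frac12\Delta\|\mu|_{A\setminus A'}\|\le\|(S\mu)|_{\Omega\setminus\Omega_0}\|$ for all $\mu\in\mathbb R^A$.*

*Proof.* (i) By (3) and Hall's theorem, there are disjoint sets $N_x\subseteq\Gamma(x)$ of size $7\Delta/8$, for $x\in A$. Let $M$ take the average over each $N_x$. Then $\|M\|\le8/(7\Delta)$, and $\|MS-1\|\le1/7$ on $\mathbb R^A$. Put $T_A=(MS)^{-1}M$.

(ii) Start from $A'=\varnothing$. Keep adding elements of $A$ that have at least $\Delta/4$ neighbors in $\Omega_1=\Omega_0\cup\Gamma(A')$. Then $\frac78\Delta|A'|\le\Delta k^2+\frac34\Delta|A'|$, so $|A'|\le8k^2$.

When the process stops, put $\mu'=\mu|_{A\setminus A'}$. The norm of $S\mu'$ is at least $\frac34\Delta\|\mu'\|$, and at most $\frac14\Delta\|\mu'\|$ of it lies in $\Omega_1$. Outside $\Omega_1$ we have $S\mu=S\mu'$. ∎

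#### Step 2: sparse tables

A *table* is a real function $w$ on $Y^3$. For a map $\varphi$, put $\varphi_*w(b)=\sum_{\varphi(a)=b}w(a)$. This operation increases neither the norm nor the size of the support. A *table equation* has the form
$$\textstyle\sum_i\pm(\varphi_i)_*w_{v_i}=0,\tag{4}$$
with at most four summands and affine maps $\varphi_i\colon Y^3\to Y^2$.

**Lemma 3.** *There are a power of two $g=2^{O(\sqrt\kappa)}$ and a number $\eta=2^{-O(\sqrt\kappa)}$ with the following property. In quasi-polynomial time, one can construct a system in $g$ tables, consisting of at most $g$ table equations and the equation $\sum_aw_1(a)=1$, such that:*

(i) *if $\Phi$ is satisfiable, there is a solution in which every table is zero or a unit mass;*

(ii) *if tables with supports of size at most $k^2$ satisfy every equation with an error of norm at most $\eta$, then $\Phi$ is satisfiable.*

*Proof.* Below, functions on $Y$ or $Y^2$ are understood as marginals of tables.

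Fix a literal. For a dyadic interval $I\subseteq[m]$, let $X_I$ consist of the vectors of $\mathbb F_2^m$ that vanish outside $I$ and, if the variable of the literal is in $I$, satisfy the literal. We recursively define a subsystem called a *certificate for $I$*. It has *outputs* $\nu_i(a,b)$, for $i\in[\Delta]$, which together form a vector $\nu\in\mathbb R^Y\otimes\mathbb R^\Omega$.

If $|I|=1$, introduce an unknown $\mu_x(a)$ for each of the one or two $x\in X_I$. Require $\nu_i$ to be the sum of their images under the maps $a\mapsto(a,h_i(x))$.

Otherwise, let $I_0,I_1$ be the halves of $I$. Introduce tables $J_{ij}(a,b,b')$, for $i,j\in[\Delta]$, and impose three conditions.

- The output $\nu_i$ is the image of $J_{ii}$ under $(a,b,b')\mapsto(a,b+b')$.
- For all $j,l\in[\Delta]$, there is a new certificate for $I_0$ whose $i$-th output is the image of $J_{ij}$ under $(a,b,b')\mapsto(h_l(a,b'),b)$.
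- For all $i,l\in[\Delta]$, there is a new certificate for $I_1$ whose $j$-th output is the image of $J_{ij}$ under $(a,b,b')\mapsto(h_l(a,b),b')$.

The full system has a certificate for $[m]$ for each occurrence of a literal in $\Phi$. It has further unknowns $\nu_i^*(b)$, where $\nu_1^*$ is the marginal of $w_1$. For each clause and each $i$, require $\nu_i^*$ to be the sum of the $b$-marginals of the $i$-th outputs for the literals of that clause. The number of tables and equations is $\Delta^{O(\log m)}=2^{O(\sqrt\kappa)}$. Add unused tables to reach a power of two.

(i) Let $x\in X_I$ and $a\in Y$. By induction and the linearity of $h_i$, a certificate for $I$ can be filled with zeros and unit masses so that $\nu_i$ is the unit mass at $(a,h_i(x))$. Do this with a satisfying assignment $x$ for one true literal in each clause, and fill the other certificates with zeros.

(ii) Put $\delta_r=(60\Delta)^r\Delta\eta$.

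*Claim. The output of a certificate for an interval $I$ of length $2^r$ is within distance $\delta_r$ of $\mathbb R^Y\otimes S\mathbb R^A$, for some $A\subseteq X_I$ with $|A|\le8k^2$.*

This is immediate for $r=0$. For $r>0$, write $\delta=\delta_{r-1}\ge\Delta\eta$. Let $A_0$ be the union of the sets supplied by the certificates for $I_0$, and define $A_1$ similarly. Each has at most $8\Delta^2k^2$ elements.

Regard $J$ as an element of $\mathbb R^Y\otimes\mathbb R^\Omega\otimes\mathbb R^\Omega$, with coordinates $a$, $(i,b)$, and $(j,b')$. Let $\Pi_0=ST_{A_0}$ act on the second factor and $\Pi_1=ST_{A_1}$ on the third. These projections have norm at most $4/3$.

Fix $j$, and put $E_j=(1-\Pi_0)(J_{ij})_{i}$. Applying $h_l$ to the pair $(a,b')$ commutes with $\Pi_0$. So the certificate indexed by $(j,l)$ shows that the image of $E_j$ under $h_l$ has norm at most $3(\delta+\Delta\eta)\le6\delta$. For each fixed $(i,b)$, the function $E_j$ is supported on at most $\Delta k^2$ pairs $(a,b')$. Summing over $l$ and applying Lemma 2(i) to these slices gives $\|E_j\|\le8\delta$.

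Hence $\|(1-\Pi_0)J\|\le8\Delta\delta$. The same bound holds for $\Pi_1$, and therefore
$$\|J-\Pi_0\Pi_1J\|\le19\Delta\delta.$$
The map that keeps the entries with $i=j$ and adds $b$ to $b'$ has norm 1. It sends the tensor product of the sketches of $x$ and $x'$ to the sketch of $x+x'$. Thus $\nu$ is within $20\Delta\delta$ of $(1\otimes S)\mu$, for some $\mu\in\mathbb R^Y\otimes\mathbb R^{A_0+A_1}$. Here $A_0+A_1\subseteq X_I$ has at most $64\Delta^4k^4\le k^5$ elements.

Let $\Omega_0$ be the projection to $\Omega$ of the support of $\nu$. Then $|\Omega_0|\le\Delta k^2$, and $(1\otimes S)\mu$ has norm at most $20\Delta\delta$ outside $Y\times\Omega_0$. Take the set $A'\subseteq A_0+A_1$ given by Lemma 2(ii). Restricting $\mu$ to $Y\times A'$ changes $(1\otimes S)\mu$ by at most $40\Delta\delta$. This proves the claim.

Now choose $\eta$ so that $\delta:=\delta_{\log m}=1/(m+6)$. For each clause $C$, the claim puts $\nu^*$ within $4\delta$ of some $S\mu_C$, where $\mu_C$ is supported on at most $24k^2$ assignments satisfying $C$. The normalization of $w_1$ gives $\|\mu_C\|\ge1-5\delta$. Lemma 2(i) gives $\|\mu_C-\mu_{C'}\|\le\delta$ for all clauses $C,C'$.

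If $\Phi$ is unsatisfiable, every assignment lies outside the support of some $\mu_{C'}$. Then $\|\mu_C\|\le m\delta<1-5\delta$, a contradiction. ∎

#### Step 3: from sparsity to rank

Let $\mathcal P=Y^3\times Y^3\times[g]$, viewed as a Boolean cube. Consider the following equations in an unknown $F\colon\mathcal P\to\mathbb R$:
$$\begin{gathered}F(\xi,\xi',v)-F(\xi+\xi',0,v)=0,\qquad F(0,0,1)=1,\\ \textstyle\sum_i\pm(-1)^{\langle\zeta,\varphi_i(0)\rangle}F(\varphi_i^{\top}\zeta,0,v_i)=0.\end{gathered}\tag{5}$$
The first is imposed at every point of $\mathcal P$. The last is imposed for every table equation (4) and every $\zeta\in Y^2$, where $\varphi_i^\top$ is the transpose of the linear part of $\varphi_i$. The *rank* of $F$ is that of the matrix with rows $\xi$ and columns $(\xi',v)$.

**Lemma 4.** (i) *If $\Phi$ is satisfiable, then (5) has a solution $F$ such that $kF$ is an integer combination of at most $g^2$ characters of $\mathcal P$, with absolute coefficients summing to at most $kg$.*

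(ii) *Let $1\le K\le k^2$ and $16\sqrt K\,\delta\le\eta$. If some $F$ of rank at most $K$ satisfies every equation in (5) within $\delta$, then $\Phi$ is satisfiable.*

*Proof.* Write $\widehat w(\xi)=\sum_aw(a)(-1)^{\langle\xi,a\rangle}$.

(i) Take $F(\xi,\xi',v)=\widehat w_v(\xi+\xi')$, with the tables of Lemma 3(i). The indicator of each $v$ is an average of $g$ signed characters, and $g$ divides $k$.

(ii) Let $\mathsf H$ be the orthogonal Hadamard matrix indexed by $Y^3$, and put $Z_v=\mathsf HF(\cdot,\cdot,v)\mathsf H/|Y|^3$. Its rank is at most $K$. Matrices that depend only on $\xi+\xi'$ are diagonalized by $\mathsf H$. So, by the first equation in (5), the off-diagonal part of $Z_v$ has Frobenius norm at most $\delta$.

Let $w_v$ be the diagonal of $Z_v$. Then $\widehat w_v(\xi)$ is the mean of $F(\xi+\xi',\xi',v)$ over $\xi'$. Hence it is within $\delta$ of $F(\xi,0,v)$.

Write $w_v=w_v'+w_v''$, where $w_v'$ keeps $K$ entries of largest modulus. The Eckart–Young theorem, applied to the diagonal matrix with entries $w_v$, gives $\|w_v''\|_2\le\delta$. The principal submatrix of $Z_v$ on the remaining indices thus has Frobenius norm at most $\sqrt2\,\delta$ and rank at most $K$. Its trace norm bounds the $\ell_1$ norm of its diagonal, so
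$$\|w_v''\|\le\sqrt{2K}\,\delta.$$

The error of the tables $w_v$ in an equation (4) has Fourier coefficients bounded by $5\delta$. By Parseval's identity, its $\ell_2$ norm is at most $5\delta$. The error of the tables $w_v'$ is supported on at most $4K$ points. Its norm is therefore at most
$$\sqrt{4K}\cdot5\delta+4\sqrt{2K}\,\delta\le16\sqrt K\,\delta\le\eta.$$
The error in the normalization is at most $2\delta+\sqrt{2K}\,\delta\le\eta$. Apply Lemma 3(ii). ∎

#### Step 4: the function

Fix a large constant $L$, depending on $\varepsilon$. Cut $\xi$, and separately $(\xi',v)$, into *digits* of at most $L\log\kappa$ bits, using $d=\Theta(\kappa/(L\log\kappa))$ digits in all. For $p\in\mathcal P$, let $\chi_j(p)$ be the vector of the values at $p$ of all characters of the $j$-th digit.

Let $B$ be the least power of two with $B\ge\kappa$, and put
$$q=2\kappa^4+1,\qquad D=\lceil4\kappa/\log(B/2)\rceil.$$
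Then $(B/2)^D\ge k^4$, $q\ge2(dD)^2$, and $2^{D+d}=k^{o(1)}$. Also $(qB)^d=k^{O(1/L)}$, with an absolute implied constant.

**Tests.** Consider points $p^1,\dots,p^4\in\mathcal P$ and a matrix $(e_{ji})\in\{0,\pm1\}^{d\times4}$ with no zero row. They determine the linear form
$$F\mapsto\sum_{i=1}^4\Big(\prod_{j=1}^de_{ji}\Big)F(p^i).$$
A *test* consists of these data together with an equation whose left side is this form. The equation must be either one of (5) or $0=0$. The *value* $U\in\{0,k\}$ of the test is $k$ times the right side. Its *vector* is $z=(z_1,\dots,z_d)$, where
$$z_j=\big(e_{j1}\chi_j(p^1),\dots,e_{j4}\chi_j(p^4)\big)\ne0.$$

The tests are described by the solutions $\sigma$ of a CNF formula $\Psi$ with $\kappa^{O(L)}$ variables and at most $2^d$ clauses, each of length at most $d$. Indeed, the $\kappa^{O(1)}$ bits that specify a table equation can be looked up from its number by clauses of length $\log g+1=O(\sqrt\kappa)$. Everything else is checked by a circuit of size $\kappa^{O(L)}$, whose wires become variables.

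Let the variables of $\Psi$ take the values $\pm1$, and write each coordinate of $z$ as the average of two of them. Thus $z=z(\sigma)$ is linear in $\sigma$. Denote the value of the test by $U(\sigma)$.

**Integer variables.** Let $x=(x_1,\dots,x_d)$ have the shape of $z$, with integer entries in $[-q,q]$. Let $y$ have an entry $y_0$ and one entry $y_i$ for each variable of $\Psi$, all of them *odd* integers in $[-q,q]$. Let $Q(x,y)$ be the sum of the squares of the following integer polynomials:

- the differences $y_i^2-y_0^2$;
- for each clause, the product over its literals of the factor $y_0\mp y_i$ that vanishes when $y_i/y_0$ satisfies the literal;
- for each $j$, the $2\times2$ minors of the pair of vectors $x_j$ and $2z_j(y)$.

Call $\omega=(x,y)$ *regular* if $Q(\omega)=0$. This happens exactly when $y_i=y_0\sigma_i$ for a solution $\sigma$ of $\Psi$, and $x_j=\alpha_jz_j(\sigma)$ for integers $\alpha_j\in[-q,q]$. In that case put $U(\omega)=U(\sigma)\prod_j\alpha_j$.

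Let $H$ be least with $2^H>(D+1)kq^d$. Take $D+1$ copies $\omega^0,\dots,\omega^D$ of these variables, and integer variables $\theta_0,\dots,\theta_H\in[-q,q]$. Define
$$f^{(1)}=1\iff\text{some }\omega^i\text{ is not regular, or }\ \sum_j2^j\theta_j>\sum_iU(\omega^i).$$

**Boolean variables.** Encode an integer as the number of ones among $2q$ bits, minus $q$. Encode an odd integer as twice the number of ones among $q$ bits, minus $q$. Call these the *inner bits*.

A *selector* has $B$ data bits and $\log B$ address bits, and outputs the addressed data bit. Replace every inner bit by the parity of two new selectors. Call the resulting function $f^{(2)}$.

Finally, replace every variable of $f^{(2)}$ by a pair $(a_i,\bar a_i)$ of independent variables. Put $f=1$ if some pair is $(1,1)$. Otherwise, put $f=0$ if some pair is $(0,0)$, and $f=f^{(2)}(a)$ if none is.

The function $f$ is monotone and nonconstant. It has $n=\kappa^{O(L)}$ variables, and its truth table is computable from $\Phi$ in quasi-polynomial time.

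#### Step 5: the satisfiable case

Take $F$ from Lemma 4(i). Each character of $\mathcal P$ is a product of one entry from each $\chi_j$. So there is an integer form $W(x)$, linear in each $x_j$, with
$$W(z)=k\sum_i\Big(\prod_je_{ji}\Big)F(p^i)=U$$
on every test. It has at most $4g^2$ monomials, and its *weight*, that is, the sum of its absolute coefficients, is at most $4kg$.

By multilinearity, $W(x)=U(\omega)$ for every regular $\omega$. Hence $f^{(1)}=1$ exactly when
$$M\sum_iQ(\omega^i)+\sum_j2^j\theta_j-\sum_iW(x^i)>0,$$
where the integer $M=kq^{O(d)}$ exceeds the modulus of the other summands taken together. This polynomial has degree at most $2d$, has $q^{O(d)}$ monomials, and has weight $kq^{O(d)}$.

Each inner bit is a sum of $2B^2$ conjunctions of length $2\log B+2$. Expanding, we obtain an integer combination of $k^{O(1/L)}$ conjunctions of length $O(\kappa/L)$, with weight $k^{1+O(1/L)}$. Remove the negative coefficients by the identity
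$$-\ell_1\cdots\ell_r=-1+\sum_{i=1}^r\ell_1\cdots\ell_{i-1}(1-\ell_i),$$
and replace each negated $a_i$ by $\bar a_i$. We get a sum $G$ of terms and a quota $t\ge0$ such that $f^{(2)}=1$ if and only if $G\ge t$, whenever all pairs are complementary.

Let $M'$ be one more than the number of terms in $G$. We may assume $t\le M'$. If $n'$ is the number of pairs, then $f=1$ exactly when
$$G+M'\sum_i(a_i+\bar a_i)+(n'+1)M'\sum_ia_i\bar a_i\ \ge\ n'M'+t.$$
These changes cost only a factor $n^{O(1)}=k^{o(1)}$. Choosing $L$ large enough proves (a).

#### Step 6: from few gates to low degree and low rank

Suppose now that $f$ has one of the three representations excluded in (b). We shall prove that $\Phi$ is satisfiable. Restrict to complementary pairs, so that $f$ becomes $f^{(2)}$.

The *left* variables are the entries of the vectors $x_j^i$ for which $j$ is a digit of $\xi$, together with their inner bits. All other variables are *right* variables. The *rank* of a polynomial is the least number of products of a left polynomial and a right polynomial that sum to it.

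*Claim. There is a real polynomial in the inner bits, of degree at most $D$ and rank at most $K=k^{2-\varepsilon+o(1)}$, that is positive where $f^{(1)}=1$ and negative where $f^{(1)}=0$.*

*Symmetric gates.* A *product function* is a product of complex functions of the individual bits, each of modulus at most 1. Apply Fourier inversion modulo $2n+1$ to the number of true literals. This writes a symmetric gate as a combination of $2n+1$ product functions, with coefficients of modulus at most 1.

Consider the sum of the gates, minus the quota, plus $1/2$. It has the required sign and modulus at least $1/2$. It is a combination of $k^{2-\varepsilon+o(1)}$ product functions, with weight at most $k^3$. Take its conditional expectation given the inner bits, under the uniform distribution.

Write all bits as $\pm1$. Let $\phi$ be a product function on one selector with output $b$, and put $\lambda=\mathbb E\phi$ and $\lambda'=\mathbb E[\phi b]$. If $\psi$ is the factor of $\phi$ on the data bits, with normalized Fourier coefficients $\widehat\psi$, then
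$$|\lambda|\le|\widehat\psi(\varnothing)|,\qquad|\lambda'|\le B^{-1}\textstyle\sum_i|\widehat\psi(\{i\})|.$$
The Cauchy–Schwarz inequality and Parseval's identity give $|\lambda|^2+B|\lambda'|^2\le1$.

For the two selectors of an inner bit $b$, the conditional expectation is $\lambda_1\lambda_2+\lambda_1'\lambda_2'b$. By Cauchy–Schwarz again,
$$|\lambda_1\lambda_2|+B|\lambda_1'\lambda_2'|\le1.$$
So each product function becomes a product of affine functions of the inner bits, whose coefficients $c_T$ satisfy $\sum_TB^{|T|}|c_T|\le1$. Deleting the monomials of degree above $D$ changes the whole combination by at most $k^3B^{-D}<1/2$. The real part of each truncated product has rank at most $2(D+1)$. This proves the claim in this case.

*Weighted conjunctions.* Shift the constant so that all signs are strict. Fix all bits at random, except the addressed data bit in the first selector of each inner bit. Up to sign, the free bits are the inner bits.

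Give a conjunction the score $0$ if it is falsified, and the score $(B/2)^r$ if it survives with $r$ free bits. A first selector in which it mentions $w$ data bits contributes a factor of at most $2^{-w}(1+w)\le1$ to the expected score. So the conjunction survives with more than $D$ free bits with probability at most $k^{-4}$. Some restriction therefore gives every conjunction degree at most $D$. Each has rank at most 1.

*Weighted parities.* Again make all signs strict. Fix all addresses and all second selectors at random, and average over the unaddressed data bits of the first selectors. A parity vanishes if it mentions one of the averaged bits. If it mentions data bits of more than $D$ first selectors, it survives with probability at most $B^{-D}$. A union bound completes the proof of the claim.

Now average over all encodings of given values of the integer variables. By symmetrization, we get a polynomial $P(\omega^0,\dots,\omega^D,\theta)$ of degree at most $D$ with the same signs. The averaging acts separately on the two sides, so $P$ has rank at most $K$.

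#### Step 7: from signs to values

We construct a form $\widetilde W(x)$, linear in each $x_j$ and of rank at most $K$, such that
$$|\widetilde W(z)-U|\le E:=3\cdot2^{2D+d+2}\qquad\text{on every test}.\tag{6}$$

**A single threshold variable.** Let $b$ be the density of a sum of $D+1$ independent uniform variables on $[0,1]$. Its Fourier transform has zeros of order $D+1$ at all nonzero multiples of $2\pi$. So, for $0\le r\le D$, the continuous periodic function
$$\tau\mapsto\sum_{a\in\mathbb Z-\tau}a^rb(a)$$
is constant, and it equals 1 when $r=0$. Thus, for every real $\tau$, there is a random $\zeta\in[0,D+1]$ with $\tau+\zeta\in\mathbb Z$, whose first $D$ moments do not depend on $\tau$.

Given an integer $u$ with $|u|\le2^H$, choose such variables $\zeta_j$ independently for $\tau=u/2^j$ and $1\le j\le H$. Put $\zeta_0=0$ and
$$\theta_j=\zeta_j-2\zeta_{j+1}\quad(j<H),\qquad\theta_H=u/2^H+\zeta_H.$$
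These are integers in $[-q,q]$, and $\sum_j2^j\theta_j=u$.

Write $\boldsymbol\omega=(\omega^0,\dots,\omega^D)$. Since the moments do not depend on $u$, the expectation of $P(\boldsymbol\omega,\theta)$ is a polynomial $\bar P(\boldsymbol\omega,u)$ of degree at most $D$ and rank at most $K$. Call $\boldsymbol\omega$ regular if all its components are, and then put $U(\boldsymbol\omega)=\sum_iU(\omega^i)$. For regular $\boldsymbol\omega$,
$$\bar P(\boldsymbol\omega,U(\boldsymbol\omega))<0<\bar P(\boldsymbol\omega,U(\boldsymbol\omega)+1).\tag{7}$$

**A large derivative.** Let $M_j$ be the maximum of $|\partial_u^j\bar P(\boldsymbol\omega,U(\boldsymbol\omega))|/j!$ over the regular $\boldsymbol\omega$. By (7) and Taylor's formula, $0<M_0\le\sum_{j\ge1}M_j$. Hence $3^jM_j$ is maximal at some $j\ge1$, and for this $j$ we have $M_{j-1}\le3M_j$.

Put $G=\partial_u^{j-1}\bar P/((j-1)!\,M_j)$. Then
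$$|G(\boldsymbol\omega,U(\boldsymbol\omega))|\le3\quad\text{for all regular }\boldsymbol\omega,\tag{8}$$
and $|\partial_uG(\boldsymbol\omega_*,U(\boldsymbol\omega_*))|\ge1$ for some regular $\boldsymbol\omega_*$.

**Moving to the origin.** We use the following standard fact.

$(*)$ *If a univariate polynomial $R$ of degree at most $dD$ is bounded by $1$ at the odd integers of $[-q,q]$, then $|R(0)|\le2$ and $|R'(0)|\le2$.*

Indeed, let $M$ be the maximum of $|R|$ on $[-q,q]$. Markov's inequality gives $|R'|\le(dD)^2M/q\le M/2$ on this interval. Hence $M\le1+M/2$.

The function
$$\gamma\mapsto\partial_uG\Big(\gamma_0\omega_*^0,\dots,\gamma_D\omega_*^D,\ \sum_i\gamma_iU(\omega_*^i)\Big)$$
has degree at most $D$, so its alternating sum over $\{0,1\}^{D+1}$ vanishes. Its modulus is therefore at least $2^{-D-1}$ at some $\gamma\in\{0,1\}^{D+1}$ with a zero coordinate, say $\gamma_0=0$.

In $G$, fix $\omega^i=\gamma_i\omega_*^i$ for $i\ge1$, and replace $u$ by $u+\sum_i\gamma_iU(\omega_*^i)$. We obtain a polynomial $G_0(\omega,u)$ in one copy $\omega=(x,y)$, with
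$$|\partial_uG_0(0,0)|\ge2^{-D-1},\qquad|G_0(\omega,U(\omega))|\le3\cdot2^D\ \text{ for regular }\omega.\tag{9}$$
To check the second inequality, fix any solution $\sigma$ of $\Psi$. The point with $x=\beta z(\sigma)$ and $y=\beta(1,\sigma)$ is regular for every odd $\beta\in[-q,q]$, and has value $U(\sigma)\beta^d$. Starting from (8), apply $(*)$ in $\beta$ once for each copy that was fixed at the origin.

**Extracting a coefficient.** For any solution $\sigma$ of $\Psi$, substitute
$$x_j=\alpha_jz_j(\sigma),\qquad y=\beta(1,\sigma),\qquad u=U(\sigma)\textstyle\prod_j\alpha_j$$
into $G_0$. The result has degree at most $D$ in each of $\alpha_1,\dots,\alpha_d,\beta$. By (9) and $d+1$ applications of $(*)$, the coefficient of the monomial $\alpha_1\cdots\alpha_d$ has modulus at most $3\cdot2^{D+d+1}$. This coefficient equals
$$W_0(z(\sigma))+\partial_uG_0(0,0)\,U(\sigma),$$
where $W_0$ is the part of $G_0$ that involves neither $y$ nor $u$ and has degree one in each $x_j$.

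Hence $\widetilde W=-W_0/\partial_uG_0(0,0)$ satisfies (6). Differentiating or shifting in $u$, fixing variables, and taking this multilinear part do not increase the rank.

#### Step 8: conclusion

Each $x_j$ has four parts. Accordingly, $\widetilde W$ splits into $4^d$ components, indexed by the maps $\iota\colon[d]\to[4]$.

Suppose that $\iota$ is not constant. Setting $e_{ji}=1$ for $i=\iota(j)$, and $e_{ji}=0$ otherwise, gives a test of value $0$ for any points $p^1,\dots,p^4$. This test isolates the component $\iota$. By (6), that component has modulus at most $E$ on every test.

Let $F_i(p)$ be the component with $\iota\equiv i$, evaluated at $\chi_1(p),\dots,\chi_d(p)$. Then every test satisfies
$$\Big|\sum_i\Big(\prod_je_{ji}\Big)F_i(p^i)-U\Big|\le4^dE.$$
The tests with linear form $F(p)-F(p)$ give $|F_i-F_1|\le4^dE$ everywhere. Thus $F_1/k$ satisfies every equation in (5) within
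$$\delta=4^{d+1}E/k=k^{-1+o(1)}.$$
Its rank is at most $K\le k^2$. Finally, $\eta=k^{-o(1)}$, so
$$16\sqrt K\,\delta=k^{-\varepsilon/2+o(1)}\le\eta.$$
By Lemma 4(ii), $\Phi$ is satisfiable. This proves (b), and with it Theorem 3. ∎
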